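\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\FF}{\mathbf F}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\define}[1]{\textbf{#1}}

\begin{document}
\title[Projections and veering tetrahedra]{The optimal coefficient for subsurface distances over a fibered face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minsky and Taylor showed that a subsurface $Y$ of a fiber of a hyperbolic $3$--manifold accounts for at least $|\chi(Y)|/30$ veering tetrahedra per unit of subsurface distance. We raise this to $(5-o(1))|\chi(Y)|$ as $|\chi(Y)|\to\infty$, and construct closed manifolds showing that $5$ is best possible. The same constant is optimal for the translation length of the monodromy in the arc and curve graph.
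\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that a hyperbolic $3$--manifold $M$ fibers over the circle with fiber $S$, and let $\lambda^\pm$ be the invariant laminations of the monodromy $\phi$. The subsurface distances $d_Y(\lambda^-,\lambda^+)$ of Masur and Minsky \cite{MM} govern the geometry of $M$ \cite{Mi,BCM}, but through estimates whose constants depend on $S$. Since one manifold can have fibers of unbounded complexity, it is natural to ask for estimates in which the dependence on topology is known.

Minsky and Taylor found such an estimate in the veering triangulation of Agol \cite{Ag} and Gu\'eritaud \cite{Gu}. A fibered face $\FF$ of the Thurston norm ball determines a pseudo-Anosov flow, and the complement $\mathring M$ of its singular orbits carries a veering triangulation. Write $|\FF|$ for the number of its tetrahedra. By \cite[Theorem 1.1]{MT2}, every subsurface $Y$ of every fiber in $\R_+\FF$ satisfies
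\begin{equation}\label{eq:MT}
\frac{\max\{|\chi(Y)|,1\}}{2D}\,\big(d_Y(\lambda^-,\lambda^+)-16D\big)\le|\FF|,\qquad D=15.
\end{equation}
In this paper we determine the best coefficient in this inequality, asymptotically in $|\chi(Y)|$. All surfaces and $3$--manifolds are orientable.

\subsection*{Main results}
Our first theorem replaces the factor $1/30$ by $5-o(1)$. It applies to closed and to cusped manifolds.

\begin{theorem}[Bounding projections]\label{th:main}
There is a universal constant $A$ with the following property. Let $M$ be a hyperbolic $3$--manifold with fibered face $\FF$, and let $Y$ be a subsurface of a fiber in $\R_+\FF$ with $14D\le d_Y(\lambda^-,\lambda^+)<\infty$. Then
\[
\big(5|\chi(Y)|-A|\chi(Y)|^{5/6}\big)\,\big(d_Y(\lambda^-,\lambda^+)-14D\big)\le|\FF|.
\]
\end{theorem}

For the whole fiber, the role of $d_Y$ is played by the translation length $\ell(\phi)=\lim_j d(a,\phi^ja)/j$ in the arc and curve graph $\A(S)$.

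\begin{theorem}[Bounding translation length]\label{th:translation}
Every fiber $S$ in $\R_+\FF$, with monodromy $\phi$, satisfies
\[
\big(5|\chi(S)|-A|\chi(S)|^{5/6}\big)\,\ell(\phi)\le|\FF|.
\]
\end{theorem}

The constant $5$ cannot be increased in either theorem. This remains so if one considers only closed manifolds, and if the additive constant is allowed to depend on $\chi(Y)$.

\begin{theorem}[Optimality]\label{th:sharp}
Let $\eta>0$.
\begin{enumerate}
\item For infinitely many $n$, there are closed hyperbolic $3$--manifolds with fibered faces $\FF$, and proper subsurfaces $Y$ of fibers in $\R_+\FF$, such that $|\chi(Y)|=n$, the distance $d_Y(\lambda^-,\lambda^+)$ is as large as desired, and
\[
|\FF|\le(5+\eta)\,|\chi(Y)|\,d_Y(\lambda^-,\lambda^+).
\]
\item There are closed fibers $S$ of arbitrarily large genus with $|\FF|\le(5+\eta)|\chi(S)|\,\ell(\phi)$.
\end{enumerate}
\end{theorem}

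We do not determine the true size of the lower order term. For annuli and other subsurfaces of small complexity, Theorem \ref{th:main} adds nothing to \eqref{eq:MT}.

\subsection*{Relation to earlier work}
When $M=\mathring M$, the fully-punctured case, Minsky and Taylor had already obtained the coefficient $3|\chi(Y)|$ \cite[Theorem 1.1]{MT1}. This is the number of edges in an ideal triangulation of $Y$. Theorem \ref{th:main} improves that coefficient as well. The additional $2|\chi(Y)|$ counts edges that must be created and then destroyed while one triangulation is exchanged for a new one.

In the general case a single edge need not be essential in $Y$, and two curves in one triangulation may cross many times. This is the source of the factor $D$ in the coefficient of \eqref{eq:MT}. We remove it by finding curves that use few edges, with the ball-growing argument of Awerbuch \cite{Aw} and Leighton--Rao \cite{LR}.

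From \cite{MT1,MT2} we take the theory of sections and the embedded pocket of a subsurface. What is new here is the count of tetrahedra in a pocket, together with the examples. Distances in the examples are bounded below by recording which veering edges cross. This method rests on \cite[Theorem 1.4]{MT1} and was used by Strenner \cite{St} to compute translation lengths.

\subsection*{Summary of paper}
Section \ref{sec:background} collects background. Section \ref{sec:short} measures the part of $Y$ on which two sections differ by a number $\kappa$, and produces curves common to both when $\kappa$ is somewhat less than $|\chi(Y)|$. Section \ref{sec:count} shows that there are at least $5\kappa$ tetrahedra between the two sections, up to several error terms. Section \ref{sec:errors} explains how to choose sections for which these errors are small or are offset by other tetrahedra. Theorems \ref{th:main} and \ref{th:translation} are proved in Section \ref{sec:proof}. The examples are in Section \ref{sec:examples}, which depends only on Section \ref{sec:background}.

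\section{Background}\label{sec:background}

\subsection{Sections}
Let $X$ be a fiber with the flat structure whose horizontal and vertical foliations are $\lambda^-$ and $\lambda^+$. Punctures count as singularities, and $\mathring X$ is the complement of the singularities. The veering triangulation lifts to a triangulation $\tau$ of $\mathring X\times\R$ with one tetrahedron for each maximal immersed singularity-free rectangle. The bottom edge of the tetrahedron joins the singularities on the vertical sides, and the top edge joins those on the horizontal sides. The \define{$\tau$-edges} are the saddle connections that span singularity-free rectangles.

A \define{section} is an ideal triangulation of $\mathring X$ by $\tau$-edges, regarded also as a surface in $\mathring X\times\R$. Sections are partially ordered by height. We use the following facts from \cite[Section 3]{MT1} and \cite[Section 3.1]{MT2}.
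\begin{itemize}
\item Disjoint $\tau$-edges lie in a common section.
\item Any two sections have a common upper bound.
\item If $T\le T'$, then finitely many upward diagonal exchanges, or \define{flips}, lead from $T$ to $T'$. Each flip crosses one tetrahedron.
\item Among the sections containing a given edge there is a highest one.
\end{itemize}

Give the tetrahedra the partial order generated by setting $t<t'$ when a top face of $t$ is a bottom face of $t'$. The sections $T'\ge T$ then correspond to the finite \define{ideals} (downward closed subsets) of the set of tetrahedra above $T$. Each edge $e$ is the top edge of one tetrahedron $t^-(e)$ and the bottom edge of one tetrahedron $t^+(e)$. Every tetrahedron $t$ containing $e$ satisfies $t^-(e)\le t\le t^+(e)$ \cite[Section 2.1]{MT1}. A section contains $e$ exactly when it passes above $t^-(e)$ and below $t^+(e)$.

\subsection{Faces, fans and toggles}
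The \define{color} of an edge is the sign of its slope, and $|e|$ denotes its width. A face $f$ has a widest side $W(f)$, a tallest side $H(f)$, and one other side $O(f)$. We write $f=(W(f),H(f),O(f))$. The first two sides have the same color, the third has the opposite color, and
\begin{equation}\label{eq:width}
|W(f)|=|H(f)|+|O(f)|.
\end{equation}
The tetrahedron directly above $f$ is $t(f):=t^+(W(f))$, and the one directly below is $t^-(H(f))$. Thus an edge of a section is flippable when it is the widest side of both adjacent faces. It also follows that, for a section $T$,
\begin{equation}\label{eq:star}
\begin{aligned}
&\text{if $f$ is weakly above $T$, then}&f\subset T&\iff H(f)\subset T;\\
&\text{if $f$ is weakly below $T$, then}&f\subset T&\iff W(f)\subset T.
\end{aligned}
\end{equation}

A tetrahedron is a \define{fan} if its top and bottom edges have the same color, and a \define{toggle} otherwise. Suppose its bottom faces are $f,g$ and its top edge is $e$. Reading off from its rectangle, the top faces are
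\begin{equation}\label{eq:flip}
\begin{array}{lll}
\text{fan:}&f^+=(H(g),e,O(f)),&f^*=(H(f),e,O(g));\\[2pt]
\text{toggle:}&f^+=(O(g),e,H(f)),&f^*=(O(f),e,H(g)).
\end{array}
\end{equation}
This defines bijections $f\mapsto f^+$ and $f\mapsto f^*$ of the set of faces, with $f^*=g^+$. Exchanging horizontal and vertical reverses the order and exchanges $W$ with $H$, while preserving fans and toggles.

\subsection{Subsurfaces and pockets}
Let $Y\subset X$ be a nonannular subsurface with $d_Y(\lambda^-,\lambda^+)\ge3$. By \cite[Theorem 2.5]{MT2}, there is a set $\partial_\tau Y$ of disjoint $\tau$-edges with a complementary component $Y^\circ$ isotopic to the interior of $Y$. The set $\V$ of singularities in $Y^\circ$ has at most $2|\chi(Y)|$ points \cite[proof of Lemma 3.6]{MT2}. We allow $Y=X$, in which case $\partial_\tau Y$ is empty.

For a section $T$, let $\pi_Y(T)\subset\A(Y)$ consist of the essential arcs and curves that can be homotoped into the graph $T^{(1)}\cap Y^\circ$ so as to visit each point of $\V$ at most twice. It has diameter at most $D=15$ \cite[Corollary 2.3]{MT2}. As in \cite{MT2}, $d_Y$ denotes the diameter of the union of two projections.

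\begin{theorem}[Isolated pocket {\cite[Section 6.5]{MT2}}]\label{th:pocket}
If $Y$ is a proper subsurface with $d_Y(\lambda^-,\lambda^+)\ge10D$, then there are sections $T^-\le T^+$ containing $\partial_\tau Y$ such that the tetrahedra between them that lie over $Y^\circ$ have distinct images in $\mathring M$, and
\[
d_Y(T^-,T^+)\ge d_Y(\lambda^-,\lambda^+)-13D.
\]
\end{theorem}

The embedding statement is \cite[Corollary 6.8]{MT2}. The proof of \cite[Proposition 6.9]{MT2} gives $d_Y(T^-,\lambda^-)\le7D$ and $d_Y(T^+,\lambda^+)\le9D$, and we have lowered the second bound to $6D$. This is allowed because $T^+$ is built from a section $T_0$ with $d_Y(T_0,\lambda^+)\le5D$, and the proof of \cite[Lemma 6.7]{MT2} shows that $T_0\cap T^+$ is essential in $Y$.

Finally, Bowditch's estimate \cite{Bo}, extended to arcs as in \cite[Section 2.1.2]{MT2}, shows that arcs or curves $a,b$ in $Y$ satisfy
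\begin{equation}\label{eq:bowditch}
4\,i(a,b)+6\le|\chi(Y)|\implies d_Y(a,b)\le4.
\end{equation}

\section{Short curves in a pocket}\label{sec:short}

The following notation is fixed through Section \ref{sec:proof}. Let $Y$ be as above, let $n=|\chi(Y)|$, and let $T^-\le T^+$ be sections containing $\partial_\tau Y$. After changing $T^+$ outside $Y^\circ$, we assume that they agree there. Let $P$ be the set of tetrahedra between them. A section is \define{in the pocket} if it lies between $T^-$ and $T^+$, and its \define{interior edges} are those in $Y^\circ$. Set
\[
r=\big\lfloor(n/2)^{1/6}\big\rfloor,\qquad\ep=\frac1r,\qquad
\rho=\left\lceil\frac{\log 3n}{\log(1+\ep/6)}\right\rceil,\qquad L=8\rho+12.
\]
Since $L=O(r\log n)$, we may and do assume that $n$ is large enough that
\begin{equation}\label{eq:large}
r\ge30,\qquad2r^5\le\ep n,\qquad Lr^3\le\ep n,\qquad4L^2+6\le n.
\end{equation}

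\subsection{The complexity of a complement}
For a surface or graph, let $\chi_-$ be the sum of $\max\{0,-\chi\}$ over its components. Put $\mathring Y=Y^\circ\ssm\V$. For a set $E$ of interior edges of a section $T$ in the pocket, define
\[
\kappa(E)=\chi_-(\mathring Y\ssm E).
\]
The surface $\mathring Y\ssm E$ retracts to a graph $G_T(E)$, whose vertices are the faces of $T$ in $Y$ and whose edges are dual to the interior edges not in $E$. So $\kappa(\emptyset)=n+|\V|\le3n$, and removing one edge from $E$ raises $\kappa$ by $0$ or $1$.

The \define{core} of a graph is what remains after repeatedly deleting vertices of valence at most one. The core of $G_T(E)$ has exactly $2\kappa(E)$ trivalent vertices. Call a face a \define{node} if its three sides are essential arcs of $\mathring Y$. The nodes of $T$ are the trivalent vertices of the core of $G_T(\emptyset)$. Hence $T$ has at most $6n$ nodes, and they include the trivalent vertices of the core of every $G_T(E)$.

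For $T\le T'$ in the pocket, write $\kappa(T,T')=\kappa(\Gamma)$, where $\Gamma$ is the set of their common interior edges. Then $\kappa(T,T)=0$, and a flip of $T'$ raises $\kappa(T,T')$ by at most one.

\subsection{Finding disjoint short curves}
Thicken $T^{(1)}\cap Y^\circ$ to a union of disks about the points of $\V$ and bands along the interior edges. A band runs out an end of $Y^\circ$ when its edge ends at a puncture or on $\partial_\tau Y$. An essential arc or curve is \define{short in $T$} if it has an embedded representative in this thickening that runs along bands at most $L$ times in total. It is then short in every section of the pocket containing the edges it uses.

Two such representatives can be arranged to cross only in the disks. So a short arc or curve meets another at most $L^2$ times, and meets an element of $\pi_Y(T)$ at most $2L$ times. In both cases the distance is at most $4$, by \eqref{eq:bowditch}.

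\begin{lemma}[Disjoint short curves]\label{lem:short}
Let $E$ be a set of interior edges of $T$ with $\kappa(E)\le(1-\ep)n$, and let $\gamma$ be empty or short in $T$. Then there is an arc or curve that is short in $T$, uses only edges of $E$, and is disjoint from $\gamma$.
\end{lemma}

\begin{proof}
We first reduce to the case $|E|\le3n$. If $E_0\subset E$ and $\kappa(E_0)>\kappa(E)$, then some edge of $E$ is dual to a core edge in a component of $G_T(E_0)$ with negative Euler characteristic. Adding it to $E_0$ lowers $\kappa$ by one. Starting from the empty set, we reach the value $\kappa(E)$ in at most $3n$ steps.

Take the disks together with the bands of $E$. Delete the bands used by $\gamma$, and cut the disks along the at most $L$ disjoint chords in which $\gamma$ crosses them. The result is a thickened graph $N$ disjoint from $\gamma$. Each operation attaches a $1$--handle to the complement, so $\chi_-(Y^\circ\ssm N)\le(1-\ep)n+2L$.

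Choose a nonisolated vertex of $N$, and let $m_j$ be the number of edges with an endpoint within distance $j$ of it. Since $m_j\le3n$, some $j\le\rho$ has $m_{j+1}\le(1+\ep/6)m_j$. Deleting the $m_{j+1}-m_j$ outermost edges splits off a component with $m_j$ edges and radius at most $\rho+1$. Repeat this on the rest of the graph. In total we delete at most $\ep n/2$ edges, and obtain a graph $N'$ whose components have radius at most $\rho+1$, with
\[
\chi_-(Y^\circ\ssm N')\le(1-\ep/2)n+2L<n.
\]
If every component of $N'$ could be properly homotoped to a point or into an end, then one complementary component would carry all of $\pi_1(Y)$ and would have $\chi_-\ge n$. So some component of $N'$ is essential.

If that component is a single band with no vertex, it is the required arc. Otherwise, collapse a breadth-first spanning tree to obtain a wedge of loops and rays. If one of the loops is essential, we use it. If not, each ray and each nontrivial loop determines a parabolic fixed point in the boundary of the universal cover. Two of these points differ, because the wedge is essential. A regular neighborhood of the two corresponding edges then has an essential frontier component. (For two loops, this uses that $Y$ is not a pair of pants.) With the paths in the tree restored, this frontier runs at most twice along each of at most $2(2\rho+3)$ bands, so it is short.
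\end{proof}

\section{Counting tetrahedra between two sections}\label{sec:count}

Let $T\le T'$ be in the pocket, and let $C$ be the set of tetrahedra between them. Write $\min(C)$ and $\max(C)$ for the numbers of minimal and maximal elements of $C$. Two kinds of faces will be exceptions in our count.
\begin{itemize}
\item A bottom face $f$ of a tetrahedron of $C$ \define{hangs from $T'$} if $H(f)$ and $O(f)$ lie in $T'$.
\item A top face $f$ of a tetrahedron of $P$ above $T$ \define{stands on $T$} if $W(f)$ and $O(f)$ lie in $T$.
\end{itemize}

Suppose $f$ hangs. By \eqref{eq:flip} and \eqref{eq:star}, the face $f^*$ lies in $T'$, and hence so does the top edge of $t(f)$. Therefore either $f^+$ hangs, or $f^+\subset T'$ and $t(f)$ is maximal in $C$. So the hanging faces are partitioned into maximal sequences $f_1,\dots,f_k$ with $f_{i+1}=f_i^+$, which we call \define{hanging chains}. Each ends at a bottom face of a maximal tetrahedron, so there are at most $2\max(C)$ of them.

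We use four further counts:
\begin{itemize}
\item $h(C)$ is the number of toggles in $C$ with a hanging bottom face;
\item $s(T)$ is the number of toggles in $P$ whose bottom faces are a node of $T$ and a face standing on $T$;
\item $\delta(C)$ is the number of faces of $T^+$ that are top faces of tetrahedra of $C$;
\item $\delta^*(C)$ is the number of nodes among the faces counted by $\delta(C)$.
\end{itemize}

\begin{proposition}[The basic count]\label{prop:count}
With $\kappa=\kappa(T,T')$,
\[
|C|\ge5\kappa+\delta(C)-\delta^*(C)-2\min(C)-3\max(C)-\tfrac12\big(s(T)+h(C)\big).
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of common interior edges. Mark the $2\kappa$ faces of $T$ that are trivalent vertices of the core of $G_T(\Gamma)$, and likewise mark $2\kappa$ faces of $T'$. A marked face is a node, and none of its sides lies in both sections.

We count the tetrahedra of $C$ by their top edges. Such an edge either lies in $T'$ but not $T$, or lies in neither section. In the second case call it \define{transient}.

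\smallskip\noindent\emph{Edges in $T'$ but not $T$.}
These are dual to the edges of $G_{T'}(\Gamma)$. By \eqref{eq:star}, the nonisolated vertices of this graph are the faces $f$ of $T'$ not in $T$, and for each of them $H(f)$ is dual to an edge of the graph. There are at least $2\kappa+\delta(C)-\delta^*(C)$ such vertices. In a tree component with at least one edge, two faces must have the same tallest side, and this is the top edge of a maximal tetrahedron. So there are at most $\max(C)$ such components. Computing the Euler characteristic, the number of edges is at least
\begin{equation}\label{eq:three}
3\kappa+\delta(C)-\delta^*(C)-\max(C).
\end{equation}

\smallskip\noindent\emph{Transient edges.}
A \define{token} is a pair $(f,W)$ with $W(f)$ transient, or a pair $(f,H)$ with $H(f)$ transient. Each transient edge gives exactly four tokens. We assign two tokens to most marked faces.

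Let $g$ be a marked face of $T$. Let $f$ be the other bottom face of $t(g)\in C$, and let $e$ be the top edge. Each of $f^+,f^*$ contains a side of $g$, so neither lies in $T'$. In particular $f$ does not hang. Discard $g$ in the following cases:
\begin{enumerate}
\item $f\subset T$;
\item $t(g)$ is a toggle and $f$ stands on $T$;
\item $f^+$ hangs from $T'$.
\end{enumerate}
In case (1) the tetrahedron is minimal, and in case (3) the face $f^+$ begins a hanging chain. So at most $2\min(C)+s(T)+2\max(C)$ faces are discarded.

Suppose $g$ is kept. Then $H(f)\not\subset T$ by \eqref{eq:star}, and if $t(g)$ is a toggle then also $O(f)\not\subset T$. By \eqref{eq:flip}, $W(f^*)\not\subset T$. Since $f^*\not\subset T'$, we also have $W(f^*)\not\subset T'$. So $(f^*,W)$ is a token, and we assign it to $g$.

If $e$ is transient, assign $(f^*,H)$ to $g$ as well. Otherwise $H(f^+)=e$ lies in $T'$, and since $f^+$ does not hang, $O(f^+)$ does not. Now $\{W(f^*),O(f^+)\}=\{H(f),O(f)\}$, so neither $H(f)$ nor $O(f)$ lies in $T'$. In this case $(f,H)$ is a token, and we assign it to $g$.

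No token is assigned twice. Indeed, each of $f$ and $f^*$ determines $g$, and a face cannot play both roles, since $W(f)\subset T$ and $W(f^*)\not\subset T$. Moreover, as $O(f^*)$ is a side of $g$,
\[
(u,W)\text{ assigned}\implies O(u)\subset T,\qquad
(u,H)\text{ assigned}\implies O(u)\not\subset T'.
\]

Now apply the same construction upside down to the marked faces of $T'$. The tokens it assigns satisfy
\[
(u,H)\text{ assigned}\implies O(u)\subset T',\qquad
(u,W)\text{ assigned}\implies O(u)\not\subset T,
\]
so they differ from the earlier ones. In the upside-down form of case (2), a toggle has top faces $g\subset T'$ and $f$, with $O(f)\subset T'$. By \eqref{eq:flip}, its bottom face containing $O(f)$ and $W(g)$ hangs. So at most $2\max(C)+h(C)+2\min(C)$ marked faces of $T'$ are discarded.

Dividing the number of assigned tokens by four, there are at least
\[
2\kappa-2\min(C)-2\max(C)-\tfrac12\big(s(T)+h(C)\big)
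\]
transient edges. Adding this to \eqref{eq:three} completes the proof.
\end{proof}

\section{Controlling the error terms}\label{sec:errors}

\subsection{A sweep avoiding blocked faces}
Call a face $f$ of a section $R$ \define{blocked} if, for both $x=H(f)$ and $x=O(f)$, the other face $f'$ of $R$ containing $x$ satisfies $H(f')=x$ and has $W(f')$ not flippable.

\begin{lemma}\label{lem:sweep}
Starting from any section $T$, there is a sequence of flips that crosses every tetrahedron above $T$ and never removes a blocked face.
\end{lemma}

\begin{proof}
We first show that every section $R$ has a flippable edge with neither adjacent face blocked. Suppose not. Let $R$ have $F$ faces and $a$ flippable edges, and choose one blocked face at each flippable edge. Add up the identities $|W(f)|-|H(f)|-|O(f)|=0$ over all faces, with sign $+$ for chosen faces and sign $-$ for the others.

The two terms of a flippable edge cancel. So do the two terms of $H(f)$ or $O(f)$ for a chosen face $f$, since the neighboring face $f'$ is not chosen. Any remaining edge $e$ lies in two unchosen faces. It contributes $0$ if it is widest in one of them, and $2|e|>0$ if it is widest in neither. So every edge that is widest in neither of its faces is one of the at most $2a$ edges $H(f),O(f)$ with $f$ chosen.

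The number of such edges is $3F/2-(F-a)$, and so $F\le2a$. Then $a>0$ and the widest side of every face is flippable. But in that case no face is blocked, a contradiction.

We can therefore flip forever without removing a blocked face. There is a highest section through each edge, so every edge that appears is eventually flipped. If some tetrahedron above $T$ were never crossed, the bottom edge of a minimal such tetrahedron would appear and never be flipped.
\end{proof}

\subsection{Few maximal elements and few hanging toggles}
The \define{size over $T$} of a tetrahedron $t$ above $T$ is the number of tetrahedra $t'\le t$ that lie above $T$.

\begin{lemma}[Small steps]\label{lem:step}
Let $T$ be in the pocket, and suppose that some tetrahedron of $P$ has size greater than $r^3$ over $T$. Then there is a section $T'>T$ in the pocket such that the set $C$ of tetrahedra between $T$ and $T'$ satisfies
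\[
|C|\le\ep n,\qquad\max(C)\le2\ep|C|,\qquad h(C)\le2\delta(C)+32\ep|C|.
\]
\end{lemma}

\begin{proof}
List the tetrahedra above $T$ in the order given by Lemma \ref{lem:sweep}. For each face $f$ weakly above $T$, the condition for being blocked fails at $H(f)$ or at $O(f)$ just before $t(f)$ is crossed. Fix one side at which it fails, and call its color the \define{free color} of $f$.

\smallskip\noindent\emph{Step 1: the debt of a chain.}
Let $C\subset P$ be an ideal above $T$, and let $f_1,\dots,f_k$ be one of its hanging chains. Let $e_i$ be the top edge of $t(f_i)$, and give the index $i$ the color of $e_i$. By \eqref{eq:flip}, the pair $\{H(f_{i+1}),O(f_{i+1})\}$ is obtained from $\{H(f_i),O(f_i)\}$ by replacing $W(f_i^*)$ with the edge $e_i$ of the same color. Hence, for consecutive indices $i<j$ of one color,
\begin{equation}\label{eq:queue}
W(f_j^*)=e_i=H(f_i^*),\qquad\text{and so}\qquad t(f_i^*)<t(f_j^*).
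\end{equation}

Call $i$ \define{unpaid} if it has the free color of $f_k$, it is not one of the last two indices of that color, and $f_i^*\not\subset T^+$. The \define{debt} of the chain is the number of unpaid indices. If $i$ is unpaid, then $t(f_i^*)\in P\ssm C$. We claim that $t(f_i^*)$ is also listed before $t(f_k)$.

By \eqref{eq:queue}, it suffices to prove this when $i<j$ are the last two indices less than $k$ of the free color. If the claim failed, both $f_i^*$ and $f_j^*$ would lie in the section of the sweep just before $t(f_k)$ is crossed. Of the sides $H(f_k),O(f_k)$, the one of the free color is $e_j$. The face across it is $f_j^*$, which has $H(f_j^*)=e_j$. Its widest side is $H(f_i^*)$, which is not flippable. This contradicts the choice of the free color, and proves the claim.

For $i\ge2$, the tetrahedron $t(f_i)$ is a toggle exactly when $i-1$ and $i$ have different colors. So the number of toggles along the chain is at most one more than twice the number of indices of the free color. Apart from the last two, each such index is unpaid or has $f_i^*\subset T^+$. Summing over the chains gives
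\begin{equation}\label{eq:debt}
h(C)\le2\cdot(\text{total debt})+2\delta(C)+10\max(C).
\end{equation}

\smallskip\noindent\emph{Step 2: paying a debt.}
To \define{pay} a chain with positive debt, take its last unpaid index $i$ and add to $C$ the ideal generated by $t(f_i^*)$. By \eqref{eq:queue}, this increases $|C|$ by at least the debt. The only new maximal element is $t(f_i^*)$.

We check that the number of chains with positive debt does not increase. A chain ending at an old maximal element is a terminal segment of an old chain, so its debt has not grown. For the chain that was paid, such a segment omits $f_i$ and has no debt. At most two further chains end at $t(f_i^*)$, and we claim that one ending with $f_i^*$ has length one, hence no debt. Write $f_i^*=g^+$, where $g$ is the other bottom face of $t(f_i)$. Then $g^*=f_{i+1}$ lies strictly below the new section, so $g$ does not hang, as claimed.

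\smallskip\noindent\emph{Step 3: the construction.}
Let $t_0$ be the first listed tetrahedron of $P$ with size greater than $r^3$. All earlier tetrahedra of $P$ have size at most $r^3$, so $t_0$ has size at most $2r^3+1$. Start with the ideal $C$ generated by $t_0$, which has at most two chains. As long as some chain has debt at least $r^2$, pay it, but stop after at most $r^2$ payments.

By Step 1 and induction, everything added is listed before $t_0$. So each payment adds between $r^2$ and $r^3$ tetrahedra, and at the end
\[
r^3<|C|\le2r^3+1+r^5\le\ep n,\qquad\max(C)\le r^2+1\le2\ep|C|.
\]
At most two chains have positive debt. If fewer than $r^2$ payments were made, the total debt is at most $2r^2\le2\ep|C|$. Otherwise $|C|\ge r^4$. The tetrahedra of a chain lie below a single element of $C$, so a chain has length at most $2r^3+1$, and the total debt is at most $6r^3\le6\ep|C|$. In both cases \eqref{eq:debt} gives the bound on $h(C)$.
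\end{proof}

\subsection{Few minimal elements and few standing toggles}
Let $R$ be in the pocket and let $f$ stand on $R$. By \eqref{eq:flip}, the bottom faces of the tetrahedron beneath $f$ can be named $g,u$ so that $\{W(f),O(f)\}=\{H(g),O(u)\}$. Then $g\subset R$ by \eqref{eq:star}, and $u$ either lies in $R$ or stands on $R$. In the second case the other top face contains $H(u)\not\subset R$, so it does not stand. Conversely, a tetrahedron of $P$ with one bottom face in $R$ and the other standing on $R$ has a standing top face.

So the standing faces are partitioned into maximal \define{standing chains} $t_0,f_0,\dots,t_k,f_k$. Here $t_0$ is a minimal element of $P$ above $R$, the face $f_i$ is a standing top face of $t_i$, and for $i\ge1$ the bottom faces of $t_i$ are $f_{i-1}$ and a face $g_i\subset R$. Each minimal element starts two chains. Each face of $R$ occurs at most once as a $g_i$, over all the chains.

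The pair $\{W(f_i),O(f_i)\}$ is obtained from $\{W(f_{i-1}),O(f_{i-1})\}$ by replacing $W(g_i)$ with the edge $H(g_i)$ of the same color. Thus, if $i<j$ are consecutive among the positive indices whose bottom edges have a given color, then
\begin{equation}\label{eq:stack}
W(g_j)=H(g_i).
\end{equation}

\begin{lemma}[Pushing up]\label{lem:push}
Let $T\le T'$ be in the pocket with $\kappa(T,T')\le(1-2\ep)n$, and let $\gamma$ be empty or short in $T$. Then there are a section $T''\ge T'$ in the pocket and an arc or curve $\gamma'$, short in $T''$ and disjoint from $\gamma$, such that:
\begin{enumerate}
\item the part of $P$ above $T''$ has at most $L$ minimal elements;
\item $s(T'')\le2|B|+40Lr$, where $B$ is the set of tetrahedra between $T'$ and $T''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a standing chain on $T'$ \define{heavy} if more than $18r$ of its faces $g_i$ are nodes. There are at most $6n/18r=\ep n/3$ heavy chains. Let $\Gamma$ be the set of common interior edges of $T$ and $T'$. Let $E$ be obtained from $\Gamma$ by removing the bottom edges of all tetrahedra in heavy chains.

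We claim that $\kappa(E)\le(1-\ep)n$. First remove the bottom edges of the form \eqref{eq:stack}. If $H(g_i)\in\Gamma$, then $g_i\subset T$ by \eqref{eq:star}, so $g_i$ is an isolated vertex of $G_{T'}(\Gamma)$. Hence the dual edges being added form disjoint paths, each with all vertices but the last isolated in $G_{T'}(\Gamma)$. Adding them does not change $\kappa$. At most three bottom edges remain in each heavy chain, namely that of $t_0$ and one of each color. Removing these raises $\kappa$ by at most $\ep n$, which proves the claim.

Lemma \ref{lem:short}, applied in $T$, gives $\gamma'$ disjoint from $\gamma$ and using a set $E'\subset E$ of at most $L$ edges. Let $T''$ be the highest section in the pocket containing $E'$. The tetrahedra of $P$ above $T''$ are those $t$ with $t\ge t^+(e)$ for some $e\in E'$. So $T''\ge T'$, every minimal element has its bottom edge in $E'$, and (1) holds.

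Consider one of the at most $2L$ standing chains $t_0,f_0,\dots$ on $T''$. Suppose that one edge of the pair $\{W(f_i),O(f_i)\}$ is not in $T'$. Then the same is true of the edge of that color in every later pair, since $W(g)\not\subset T'$ implies $H(g)\not\subset T'$ for a face $g$ of $T''$, by \eqref{eq:star}. So the faces that stand on $T'$ form an initial segment $f_0,\dots,f_{j-1}$.

If this segment is nonempty, it belongs to a standing chain on $T'$ containing $t_0$. That chain is not heavy, because the bottom edge of $t_0$ is in $E$. Hence $t_1,\dots,t_j$ contribute at most $18r+1$ to $s(T'')$.

Among the $t_i$ with $i>j$, the bottom edges of successive toggles alternate in color. For one of the two colors, all these edges lie in $T''$ but not $T'$. So the number of these toggles is at most one more than twice the number whose bottom edge is the top edge of a tetrahedron of $B$. Distinct tetrahedra have distinct bottom edges, and summing over the chains gives $s(T'')\le2|B|+2L(18r+2)$.
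\end{proof}

\section{The bound over a fibered face}\label{sec:proof}

\begin{proposition}[Size of a pocket]\label{prop:size}
Assume \eqref{eq:large}. Then
\[
|P|\ge(5-126\ep)\,n\,\big(d_Y(T^-,T^+)-D\big).
\]
\end{proposition}

\begin{proof}
We may assume that $d_Y(T^-,T^+)>D$. We construct sections
\[
T^-=T'_{-1}\le T_0<T_0'\le T_1<T_1'\le\dots\le T_k
\]
in the pocket, and arcs or curves $\gamma_j$, short in $T_j$, with $\gamma_{j+1}$ disjoint from $\gamma_j$.

To obtain $T_0$ and $\gamma_0$, apply Lemma \ref{lem:push} with $T=T'=T^-$ and $\gamma$ empty. Given $T_j$, move upward by repeated use of Lemma \ref{lem:step}, until we first reach a section $T_j'$ with $\kappa(T_j,T_j')\ge(1-3\ep)n$. Each step crosses at most $\ep n$ tetrahedra, so $\kappa(T_j,T_j')\le(1-2\ep)n$. Then Lemma \ref{lem:push}, applied to $T_j\le T_j'$ and $\gamma_j$, gives $T_{j+1}$ and $\gamma_{j+1}$.

Since $P$ is finite, the hypothesis of Lemma \ref{lem:step} eventually fails. This happens at a section $R\ge T_k$ with $\kappa(T_k,R)<(1-3\ep)n$.

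\smallskip\noindent\emph{The distance.}
By Lemma \ref{lem:short}, there is an arc or curve $\gamma^+$ that is short in $T^+$. For each edge $e\not\subset R$ that it uses, $t^-(e)$ has size at most $r^3$ over $R$. Adding the ideals generated by these tetrahedra takes at most $Lr^3\le\ep n$ flips. It produces a section $R'$ in which $\gamma^+$ is short, with $\kappa(T_k,R')\le(1-2\ep)n$. Lemma \ref{lem:short} now gives $\gamma_{k+1}$, disjoint from $\gamma_k$ and short in $R'$. For any $a^\pm\in\pi_Y(T^\pm)$,
\[
d_Y(a^-,a^+)\le d_Y(a^-,\gamma_0)+(k+1)+d_Y(\gamma_{k+1},\gamma^+)+d_Y(\gamma^+,a^+)\le k+13.
\]
Each $\pi_Y(T^\pm)$ has diameter at most $D=15$, so $k-2\ge d_Y(T^-,T^+)-D$.

\smallskip\noindent\emph{The count.}
For $0\le j<k$, let $C_j$ be the set of tetrahedra between $T_j$ and $T_j'$, and let $B_j$ be the set between $T'_{j-1}$ and $T_j$. These are disjoint subsets of $P$.

The set $C_j$ is a union of steps from Lemma \ref{lem:step}. A maximal element of $C_j$ is maximal in its own step, and a face hanging from $T_j'$ hangs from the top of its own step. Also $\delta$ is additive over the steps. Hence
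\[
\max(C_j)\le2\ep|C_j|,\qquad h(C_j)\le2\delta(C_j)+32\ep|C_j|.
\]
Lemma \ref{lem:push} gives $\min(C_j)\le L$ and $s(T_j)\le2|B_j|+40Lr$. Substitute these bounds into Proposition \ref{prop:count}. The terms $\delta(C_j)$ cancel, and $2L+20Lr\le\ep n$, so
\[
(1+22\ep)|C_j|+|B_j|\ge(5-16\ep)n-\delta^*(C_j).
\]
Since $T^+$ has at most $6n$ nodes, $\sum_j\delta^*(C_j)\le6n$. Therefore
\[
(1+22\ep)|P|\ge(5-16\ep)nk-6n\ge(5-16\ep)\,n\,(k-2).
\]
The proposition follows, because $(5-16\ep)/(1+22\ep)\ge5-126\ep$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:translation}]
Choose $A$ so that $126\ep n\le An^{5/6}$ whenever \eqref{eq:large} holds, and $5n\le An^{5/6}$ for the finitely many remaining $n$. For those $n$ there is nothing to prove.

For Theorem \ref{th:main}, take $T^\pm$ from Theorem \ref{th:pocket}. Then $|P|\le|\FF|$, and Proposition \ref{prop:size} gives the result.

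For Theorem \ref{th:translation}, take $Y=X$. Let $\Phi$ be the downward generator of the deck group of $\mathring X\times\R\to\mathring M$. There is a section $T$ with $\Phi(T)\le T$ \cite[Lemma 3.5]{MT2}. Between $T^-=\Phi^j(T)$ and $T^+=T$ there are $j|\FF|$ tetrahedra, and $d_X(T^-,T^+)/j\to\ell(\phi)$. Apply Proposition \ref{prop:size}, divide by $j$, and let $j\to\infty$.
\end{proof}

\section{Optimality of the coefficient}\label{sec:examples}

Fix an odd integer $p\ge3$ and set $k=p^2-2$. In this section, $O(1)$ denotes a quantity bounded in terms of $p$.

\subsection{A monodromy with ten tetrahedra}
The reciprocal polynomial $x^{k+1}-3x^k-3x+1$ is negative at $3$, so it has a root $\mu>3$. For $x\in\{1/\mu,\mu\}$, define
\begin{gather*}
z_j=2x^j,\qquad y_j=(1+x)x^j,\qquad c=2x+2x^k=(1-x)(1-x^k),\\
o_j=(1-x)x^j,\qquad a_j=2(1-x^k)x^j,\qquad b=1-x-2x^k=2x+(1-x)x^k.
\end{gather*}
Regard each symbol as a plane vector, with its value at $1/\mu$ as first coordinate and its value at $\mu$ as second coordinate. All first coordinates are positive. The vectors in the first row have positive slope, and those in the second row have negative slope.

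Each triple $(W,H,O)$ below satisfies $W=H+O$, and so describes a Euclidean triangle up to translation and rotation by $\pi$. Take the triangles
\[
(z_j,y_j,o_j),\quad(y_j,z_{j+1},o_j)\quad(0\le j<k),\qquad(z_0,z_k,a_0),
\]
together with a second copy whose labels are primed. By convention $a_j'=a_j$ and $c'=c$. Gluing sides with equal labels gives a flat surface $X$.

The triangulation has $4k+2$ faces and $6k+3$ edges. Following the corners, we find $2k$ vertices $v_j,v_j'$ of valence two, where $v_j$ is incident to $y_j$ and $o_j$, and three further vertices. So $X$ is a sphere. We mark its $2k+3$ vertices. Each $v_j$ has cone angle $\pi$.

Perform the following diagonal exchanges in order. Rows 1, 3, 4 and 6 are also performed with primed and unprimed labels exchanged, so there are ten exchanges in all.
\[
\begin{array}{clcl}
1.&(z_0,z_k,a_0),\ (z_0,y_0,o_0)&\longrightarrow&(o_0,b,z_k),\ (a_0,b,y_0)\\
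2.&(a_0,b,y_0),\ (a_0,b',y_0')&\longrightarrow&(y_0',c,b),\ (y_0,c,b')\\
3.&(y_0,c,b'),\ (y_0,z_1,o_0)&\longrightarrow&(o_0,o_k,c),\ (b',o_k,z_1)\\
4.&(o_0,b,z_k),\ (o_0,o_k,c)&\longrightarrow&(c,y_k,b),\ (z_k,y_k,o_k)\\
5.&(c,y_k,b),\ (c,y_k',b')&\longrightarrow&(b',a_1,y_k),\ (b,a_1,y_k')\\
6.&(b',a_1,y_k),\ (b',o_k,z_1)&\longrightarrow&(z_1,z_{k+1},a_1),\ (y_k,z_{k+1},o_k)
\end{array}
\]
Each exchanged edge is widest in both adjacent triangles, so each quadrilateral is convex. The result is the original list of triangles with all subscripts increased by one. Hence there is an affine pseudo-Anosov map $\psi$ of $X$, with derivative $\pm\operatorname{diag}(1/\mu,\mu)$, carrying the old triangulation to the new one. The points $v_0,\dots,v_{k-1}$ lie in one $\psi$--orbit.

These triangulations consist of $\tau$-edges, because every triangle has sides of both colors. To see this, consider the half of the rectangle spanned by an edge that lies on one side of it. It misses the opposite vertex of the adjacent face. The part not covered by that face lies in the corresponding half rectangle across another side of the face. Repeating the argument shows that it contains no marked point in its interior.

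So the ten flips and their $\psi$--translates make up the veering triangulation. We call their image under $\psi^j$ the $j$th \define{block}. Two facts can be read from the table.
\begin{enumerate}
\item[(a)] An edge created in block $j$ is flipped in or before block $j+k+1$.
\item[(b)] Every tetrahedron of block $j$ is below every tetrahedron of block $j+2$. Indeed, each row uses a face made by the previous row, cyclically, and row 2 is a single tetrahedron.
\end{enumerate}

\subsection{Branched covers}
Put $v=v_0$. Choose $N\ge1$ so that $\theta=\psi^N$ fixes every marked point. Let $\mathring\Sigma$ be the $\Z/p$--cover of the punctured sphere with monodromy $2$ around $v$ and $1$ around each other puncture. It exists because $2k+4=2p^2$. Let $\tilde\theta$ be a lift of $\theta$. Every local monodromy generates $\Z/p$, so $\mathring\Sigma$ has $2k+3$ punctures, each of cone angle at least $3\pi$.

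\begin{lemma}\label{lem:fast}
Let $\Sigma$ be obtained from $\mathring\Sigma$ by filling in any set of punctures. For a fixed essential curve $\gamma$ in $\Sigma$, and $m\ge0$,
\[
d_\Sigma(\gamma,\tilde\theta^m\gamma)\ge\frac{mN}{k+p+4}-O(1).
\]
\end{lemma}

\begin{proof}
Let $Z_j$ be the unprimed tetrahedron of row 1 in block $j$. A lift of the face $(y_0,z_1,o_0)$ is adjacent, along its sides $y_0$ and $o_0$, to two lifts of $(z_0,y_0,o_0)$. These differ by the monodromy around $v_0$. The lift of row 4 that flips this side $o_0$ lies above the lift of row 3 that flips this side $y_0$. So it lies above the two lifts of $Z_0$ that sit on these two faces.

The same argument applies in every block. Thus each lift of $Z_{j+1}$ lies above two lifts of $Z_j$ that differ by a generator of the deck group. No nonempty proper subset of $\Z/p$ is invariant under a generator, so each lift of $Z_{j+p-1}$ lies above all lifts of $Z_j$. By (b), every lifted tetrahedron in a block $\ge j+p+3$ lies above every lifted tetrahedron in block $j$. By (a), two $\tau$-edges of $\mathring\Sigma$ in a common section are therefore created fewer than $k+p+4$ blocks apart.

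By \cite[Theorem 1.4]{MT1}, any two $\tau$-edges of a fully-punctured surface are joined by a geodesic of its arc and curve graph that consists of $\tau$-edges. Hence $d_{\mathring\Sigma}(e,\tilde\theta^me)\ge mN/(k+p+4)$ for every $\tau$-edge $e$.

Finally, send each vertex of $\A(\Sigma)$ to a saddle connection in a flat geodesic representative. Geodesic representatives of disjoint arcs or curves do not cross at regular points. So this is a $1$--Lipschitz map to $\A(\mathring\Sigma)$, and it is $\tilde\theta$--equivariant up to distance one. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(2)]
Fill in all the punctures of $\mathring\Sigma$ to obtain a closed surface $S$, and let $\phi=\tilde\theta$. The filled points are exactly the singularities, so $|\FF|=10pN$. Also $|\chi(S)|=p(2k+1)-(2k+3)$. By Lemma \ref{lem:fast},
\[
\frac{|\FF|}{|\chi(S)|\,\ell(\phi)}\le\frac{10p\,(k+p+4)}{p(2k+1)-(2k+3)},
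\]
and the right side tends to $5$ as $p\to\infty$.
\end{proof}

\subsection{Proper subsurfaces}
To obtain a proper subsurface, we branch over one more periodic point, whose orbit stays near $v$ for most of its period.

\begin{proof}[Proof of Theorem \ref{th:sharp}(1)]
Let $\Sigma$ be $\mathring\Sigma$ with all punctures filled except the one over $v$, and fix an essential curve $\gamma\subset\Sigma$. Let $U\subset X$ be a small square neighborhood of $v$, modeled on $\R^2/\pm1$ and disjoint from the image of $\gamma$.

Close up a homoclinic orbit of $v$, for instance using a Markov partition for $\theta$. For arbitrarily large $m$, this gives an unmarked point $w$ fixed by $\theta^m$, and a number $m'=m-O(1)$, such that
\[
w,\theta w,\dots,\theta^{m'}w\in U,\qquad\theta^{-1}w,\ \theta^{m'+1}w\notin U.
\]
Let $S$ be the closed $\Z/p$--cover of $X$ branched over $w$ and the marked points, with monodromy $1$ at each of these $2p^2$ points. Let $\phi$ be a lift of $\theta^m$. It is pseudo-Anosov, and its singularities are exactly the branch points.

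Let $I\subset U$ be the segment from $v$ to $w$, and let $Y\subset S$ be the preimage of the complement of a small disk around $I$. The preimage of the disk is connected, with Euler characteristic $2-p<0$. So $Y$ is a proper essential subsurface. The covers $S$ and $\Sigma$ agree over $X\ssm I$, which identifies $\A(Y)$ with $\A(\Sigma)$. In particular
\[
|\chi(Y)|=p(2k+1)-(2k+2),
\]
independently of $m$.

\smallskip\noindent\emph{The distance.}
The boundary of $Y$ has a flat geodesic representative in the preimage of $I$. So the projections of the two foliations to $Y$ are represented by lifts of leaf segments in $X\ssm I$. Since $\theta^{-1}w\notin U$, the width of $I$ is bounded below independently of $m$. By minimality, the vertical leaf segments in $X\ssm I$ have length $O(1)$, and so their lifts meet $\gamma$ only $O(1)$ times.

In the same way, the height of $\theta^{m'}(I)$ is bounded below. So the lifts of horizontal leaf segments in $X\ssm I$ meet $\tilde\theta^{-m'}\gamma$ only $O(1)$ times. Lemma \ref{lem:fast} gives
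\begin{equation}\label{eq:exdist}
d_Y(\lambda^-,\lambda^+)\ge\frac{mN}{k+p+4}-O(1).
\end{equation}

\smallskip\noindent\emph{The number of tetrahedra.}
Call a maximal rectangle of $X$ \emph{old} if it is maximal for the original marked set, and \emph{new} if it is maximal once $w$ is also marked. Then $|\FF|$ is $p$ times the number of $\theta^m$--orbits of new rectangles. Every new rectangle lies in an old one. An old rectangle that covers $w$ exactly $j$ times contains at most $\binom{j+4}{4}$ new ones, since each is determined by its four marked points.

The $\theta^m$--orbits of old rectangles are represented by $\theta^{-i}R$, where $0\le i<m$ and $R$ runs over a fixed list of $10N$ rectangles. The rectangle $\theta^{-i}R$ covers $w$ as often as $R$ covers $\theta^iw$, and this is always $O(1)$ times. If $U$ was chosen small enough and $i\le m'$, then $R$ covers $\theta^iw$ at most once for each occurrence of $v$ on $\partial R$, and so at most four times. The $\psi$--orbit of $v$ has at least $k$ points, so at most $40N/k$ rectangles in the list have $v$ on their boundary. Since $\binom84=70$,
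\begin{equation}\label{eq:excount}
|\FF|\le p\,mN\Big(10+\frac{2800}{k}\Big)+O(1).
\end{equation}

By \eqref{eq:exdist}, $d_Y(\lambda^-,\lambda^+)\to\infty$ as $m\to\infty$. Together with \eqref{eq:excount}, it gives
\[
\limsup_{m\to\infty}\frac{|\FF|}{|\chi(Y)|\,d_Y(\lambda^-,\lambda^+)}
\le\frac{p\,(10+2800/k)\,(k+p+4)}{p(2k+1)-(2k+2)}.
\]
Since $k=p^2-2$, the right side tends to $5$ as $p\to\infty$.
\end{proof}

\begin{thebibliography}{BCM}

\bibitem[Ag]{Ag} I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Topology and geometry in dimension three, Contemp. Math. 560, Amer. Math. Soc., 2011.

\bibitem[Aw]{Aw} B.~Awerbuch, \emph{Complexity of network synchronization}, J. ACM \textbf{32} (1985).

\bibitem[Bo]{Bo} B.~Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. \textbf{269} (2014).

\bibitem[BCM]{BCM} J.~Brock, R.~Canary and Y.~Minsky, \emph{The classification of Kleinian surface groups, II: The ending lamination conjecture}, Ann. of Math. \textbf{176} (2012).

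\bibitem[Gu]{Gu} F.~Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. \textbf{9} (2016).

\bibitem[LR]{LR} T.~Leighton and S.~Rao, \emph{Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms}, J. ACM \textbf{46} (1999).

\bibitem[MM]{MM} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem[Mi]{Mi} Y.~Minsky, \emph{The classification of Kleinian surface groups, I: Models and bounds}, Ann. of Math. \textbf{171} (2010).

\bibitem[MT1]{MT1} Y.~Minsky and S.~Taylor, \emph{Fibered faces, veering triangulations, and the arc complex}, Geom. Funct. Anal. \textbf{27} (2017); arXiv:1605.08943.

\bibitem[MT2]{MT2} Y.~Minsky and S.~Taylor, \emph{Subsurface distances for hyperbolic $3$--manifolds fibering over the circle}, arXiv:2202.06883.

\bibitem[St]{St} B.~Strenner, \emph{Fibrations of $3$--manifolds and asymptotic translation length in the arc complex}, arXiv:1810.07236.

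\end{thebibliography}
\end{document}
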